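\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\LB}{\mathcal{LB}}
\newcommand{\NB}{\mathcal{NB}}
\newcommand{\PS}{P\Sigma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\ImH}{\mathrm{Im}\,\HH}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Br}{\mathrm{Br}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\ot}{\otimes}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Representations of the loop braid group]{Representations of the loop braid group: quaternions, triality and dense images}
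\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The loop braid group $\LB_n$ is the motion group of $n$ unlinked oriented circles in $\R^3$. It contains the free group $F_n$ as a normal subgroup, and whether $\LB_n$ is linear depends on how $F_n$ can act. We construct a seven-parameter family of $8$-dimensional unitary representations of the pure subgroup of $\LB_3$ in which $F_3$, and even its Brunnian subgroup, is dense in $SO(8)$. The family extends to four loops, and triality gives homomorphisms from $\LB_3$ and $\LB_4$ to $\Aut(\so_8)$ with dense image. A faithful representation must have a simple factor in which $F_3$ is Zariski dense and its generators have infinite order; these appear to be the first examples of such factors. We restrict the possible kernel, but do not decide whether it is trivial. We also obtain $\LB_3$-invariant finite simple quotients of $F_3$.
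\end{abstract}

\maketitle

\section{Introduction}

A charge carried around a closed tube of flux returns in a different state. With several unlinked tubes, the Aharonov--Bohm effect gives a representation of a free group. The tubes can also be threaded through one another, and the two kinds of motion must be compatible. This compatibility is a strong constraint, and it is one reason why representations of motion groups in three dimensions are hard to find.

Bullivant, Kimball, Martin and Rowell \cite{BKMR} showed that representations become plentiful when all the loops are linked to an auxiliary circle. They also point out that their standard extensions to the necklace braid group $\NB_n$ carry only planar information, and that the loop braid group $\LB_n$ is much less accommodating. Representations of $\LB_n$ have been obtained from braided vector spaces \cite{KMRW}, gauge theory \cite{QW}, braided categories \cite{Chang}, homology \cite{BS,PS} and low-dimensional classification \cite{Bru}. Braid groups are linear \cite{Big,Kra}, while $\Aut(F_n)$ is not for $n\geq 3$ \cite{FP}. The group $\LB_n$ lies between them, and its linearity for $n\geq3$ is Problem 15.9 of the Kourovka notebook; see \cite{Bar}.

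We use the realisation of $\LB_n$ as a group of automorphisms of $F_n=\langle x_1,\dots,x_n\rangle$ \cite{FRR,Gold}. We have $\LB_n=\PS_n\rtimes S_n$. The pure subgroup $\PS_n$ is generated by the automorphisms $\chi_{kj}$, $k\neq j$, which send $x_k$ to $x_jx_kx_j^{-1}$ and fix the other generators. A permutation $\pi$ conjugates $\chi_{kj}$ to $\chi_{\pi k,\pi j}$.

\begin{theorem}[McCool \cite{McC}]
The group $\PS_n$ is presented by the generators $\chi_{kj}$ and the following relations, in which different letters denote different indices:
\begin{enumerate}
\item[(M1)] $[\chi_{kj},\chi_{lm}]=1$,
\item[(M2)] $[\chi_{kj},\chi_{lj}]=1$,
\item[(M3)] $[\chi_{kj}\chi_{lj},\chi_{kl}]=1$.\qed
\end{enumerate}
\end{theorem}

We identify $F_n$ with the normal subgroup of inner automorphisms, so that $x_j=\prod_{k\neq j}\chi_{kj}$. These are the Aharonov--Bohm motions. When there are four loops we label them $0,1,2,3$, and $\PS_3<\PS_4$ is the subgroup on the labels $1,2,3$. Throughout, $F_3$ means the inner subgroup of this $\PS_3$.

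\begin{lemma}\label{relations}
Let $X_{kj}$, for distinct $k,j\in\{0,1,2,3\}$, be elements of a group satisfying {\rm(M1)}, {\rm(M2)} and $\prod_{k\neq j}X_{kj}=1$ for each $j$. Then $\chi_{kj}\mapsto X_{kj}$ defines a homomorphism on $\PS_4$. It sends $x_j\in F_3$ to $X_{0j}^{-1}$.
\end{lemma}
\begin{proof}
If $m$ is the fourth index then $X_{kj}X_{lj}=X_{mj}^{-1}$, which commutes with $X_{kl}$ by (M1). This is (M3). The case $m=0$ gives the last statement.
\end{proof}

The following observation shows what a faithful representation has to contain.

\begin{lemma}\label{test}
If $\PS_3$ is linear over $\C$, then a finite index subgroup $\Gamma<\PS_3$ has a homomorphism to a simple algebraic group under which $\Gamma\cap F_3$ is embedded and Zariski dense.
\end{lemma}
\begin{proof}
Let $G$ be the identity component of the Zariski closure and put $\Gamma=G\cap\PS_3$. Modulo a solvable normal subgroup, $G$ is a product of simple groups. The non-abelian free group $\Gamma\cap F_3$ has no non-trivial solvable normal subgroup, and finitely many of its non-trivial normal subgroups always intersect non-trivially. So it embeds in one simple factor. It is normal in $\Gamma$, so it is dense there.
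\end{proof}

It is therefore necessary to find a simple group in which $F_3$ is Zariski dense and each $x_j$ has infinite order. The familiar constructions do not provide one. In finite gauge theory the image is finite. In the Burau and Gassner representations $F_3$ has metabelian image. Forgetting a loop gives $\PS_3\to\PS_2=F_2$ and hence many dense images, but one $x_j$ is killed.

The closest earlier examples that we know come from the action of $\PS_3$ on $\Z_2*\Z_2*\Z_2$. The automorphism group of this free product is $\Aut(F_2)$ \cite{PRW}, which is linear \cite{DFG,Kra}. In those examples each $x_j$ has order two, and any two of them generate a virtually abelian group.

Our main result supplies the missing kind of representation. Let $N_j$ be the normal closure of $x_j$ in $F_3$. The \emph{Brunnian subgroup} $\Br=N_1\cap N_2\cap N_3$ consists of the elements that become trivial when any one loop is removed.

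\begin{theorem}\label{main}
Let $u_0,\dots,u_3$ be imaginary quaternions and let $s,t$ be reflections of $\R^2$. Formula \eqref{rho} defines a representation $\rho:\PS_4\to SO(8)$. Suppose that $u_1,u_2,u_3$ are linearly independent, that their lengths are not rational multiples of $\pi$, and that $t\neq\pm s$. Then:
\begin{enumerate}
\item[(a)] Each $\rho(x_j)$ has infinite order, and $\rho(\Br)$ is dense in $SO(8)$. In particular $\rho$ is irreducible on $F_3$.
\item[(b)] The equivalence classes of the restrictions to $\PS_3$ depend on seven independent real parameters.
\item[(c)] For $n=3,4$ and suitably symmetric $u_j$, the representation $\mathrm{Ad}\,\rho$ of $\PS_n$ extends to a homomorphism $\LB_n\to\Aut(\so_8)$ with dense image.
\end{enumerate}
\end{theorem}

We have not proved that $\rho$ is faithful on $\PS_3$, so the linearity problem is not settled here. What we can prove about the kernel is Theorem \ref{kernel}.

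\subsection{Overview of paper}
The representations are constructed in \S\ref{s:construct}. In \S\ref{s:image} we determine their images and count parameters. In \S\ref{s:triality} we add the permutations of the loops, and \S\ref{s:kernel} treats the kernel. In \S\ref{s:finite} we reduce modulo primes and return to gauge theory.

\section{Representations from quaternions and two reflections}\label{s:construct}

Write $\HH=\R\oplus\ImH$, and identify $\ImH$ with $\R^3$ so that $uv=-\langle u,v\rangle+u\times v$. Let $L_u$ and $R_u$ be left and right multiplication by $u$. For $u\in\ImH$ define skew-symmetric operators
\[
P_u=\tfrac12(L_u+R_u),\qquad K_u=\tfrac12(L_u-R_u).
\]
Thus $P_u1=u$ and $K_u1=0$, while $P_uw=-\langle u,w\rangle$ and $K_uw=u\times w$ for $w\in\ImH$. These formulas give
\begin{equation}\label{PK}
P_uK_u=K_uP_u=0,\quad P_u^2+K_u^2=-|u|^2,\quad [P_u,P_v]=[K_u,K_v]=K_{u\times v}.
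\end{equation}

Fix reflections $s,t$ of $\R^2$, with no relation imposed between them. On $V=\HH\ot\R^2\cong\R^8$ put
\[
E_1(u)=P_u\ot1,\qquad E_2(u)=P_u\ot s,\qquad E_3(u)=K_u\ot t,
\]
and $E(m,u)=\sum_a m_aE_a(u)\in\so(V)$ for $m\in\R^3$.

\begin{lemma}\label{commute}
For all $u,v\in\ImH$ and $a,b\in\{1,2,3\}$,
\[
[E_a(u),E_b(u)]=0,\qquad [E_a(u)+E_b(u),\,E_a(v)-E_b(v)]=0.
\]
\end{lemma}
\begin{proof}
The operators $E_1(u)$ and $E_2(u)$ commute, and by \eqref{PK} each has zero product with $E_3(u)$ in either order. This is the first identity. Polarising it gives $[E_a(u),E_b(v)]=[E_b(u),E_a(v)]$. Also $[E_a(u),E_a(v)]=K_{u\times v}\ot1$ for every $a$, by \eqref{PK} and $s^2=t^2=1$. So the four terms of the second commutator cancel in pairs.
\end{proof}

Take the vertices of a regular tetrahedron,
\[
p_0=(1,1,1),\quad p_1=(1,-1,-1),\quad p_2=(-1,1,-1),\quad p_3=(-1,-1,1),
\]
and set $m_{kj}=\frac14\,p_j\times p_k=-m_{jk}$. Explicitly,
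\begin{equation}\label{roots}
\begin{aligned}
m_{10}&=\tfrac12(0,1,-1),& m_{20}&=\tfrac12(-1,0,1),& m_{30}&=\tfrac12(1,-1,0),\\
m_{32}&=\tfrac12(0,1,1),& m_{13}&=\tfrac12(1,0,1),& m_{21}&=\tfrac12(1,1,0).
\end{aligned}
\end{equation}

\begin{theorem}
For any $u_0,\dots,u_3\in\ImH$, the assignment
\begin{equation}\label{rho}
\rho(\chi_{kj})=\exp D_{kj},\qquad D_{kj}=E(m_{kj},u_j),
\end{equation}
defines a representation $\rho:\PS_4\to SO(V)$.
\end{theorem}
\begin{proof}
We check the hypotheses of Lemma \ref{relations}. For fixed $j$ the $D_{kj}$ commute, by the first identity of Lemma \ref{commute}. They sum to zero because $\sum_kp_k=0$. The two vectors in each column of \eqref{roots} belong to disjoint pairs of indices, and up to sign they are half the sum and half the difference of two coordinate vectors. So (M1) follows from the second identity.
\end{proof}

The restriction to $\PS_3$ does not involve $u_0$. By Lemma \ref{relations} we have $\rho(x_j)=\exp Y_j$, where
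\begin{equation}\label{Y}
Y_1=\tfrac12(E_2-E_3)(u_1),\quad Y_2=\tfrac12(E_3-E_1)(u_2),\quad Y_3=\tfrac12(E_1-E_2)(u_3).
\end{equation}
The eigenvalues of $D_{kj}$ are easily read off. If $m_{kj}$ has non-zero third coordinate, then $D_{kj}^2=-|u_j|^2/4$ by \eqref{PK}. Otherwise $D_{kj}=\pm P_{u_j}\ot\frac12(1\pm s)$, which generates the rotation of a single plane through the angle $|u_j|$.

\section{Images and parameters}\label{s:image}

\subsection{Two loops}
Suppose that $u_1,u_2$ span a plane $\Pi\subset\ImH$, with unit normal $n$. Choose an orthonormal basis $e_\pm$ of $\R^2$ with $se_\pm=\pm e_\pm$. Then $V$ is the orthogonal sum of
\[
V_\pm=\big((\R\oplus\Pi)\ot e_\pm\big)\ \oplus\ \R\,(n\ot te_\pm).
\]
Identify each $V_\pm$ with $\HH$ by dropping the second tensor factor. For $u\in\Pi$ the operators $E_1(u),E_2(u),E_3(u)$ preserve $V_\pm$, and act there as $P_u,\pm P_u,K_u$. So on $V_+\oplus V_-=\HH\oplus\HH$,
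\begin{equation}\label{blocks}
Y_1=\tfrac12\,(R_{u_1},\,-L_{u_1}),\qquad Y_2=-\tfrac12\,(R_{u_2},\,R_{u_2}).
\end{equation}
These matrices do not depend on $s$ and $t$.

Write $v\wedge w$ for the operator $z\mapsto\langle v,z\rangle w-\langle w,z\rangle v$. Then
\begin{equation}\label{Y3}
Y_3=v\wedge w,\qquad v=1\ot e_-\in V_-,\qquad w=u_3\ot e_-.
\end{equation}
The component of $w$ in $V_+$ is
\begin{equation}\label{wplus}
w_+=\langle u_3,n\rangle\,\langle e_-,te_+\rangle\;n\ot te_+ .
\end{equation}

\begin{remark}
Conjugate $V_+=\HH$ by $n$, and regard $V_-\oplus V_+$ as the Cayley--Dickson double of $\HH$. Then \eqref{blocks} and \eqref{Y3} say that $x_1,x_2,x_3$ act on the octonions as $z\mapsto az$, $z\mapsto zb$ and $z\mapsto czc$, for three unit octonions $a,b,c$. We will not use this description.
\end{remark}

\subsection{Three loops}

\begin{prop}\label{generate}
If $u_1,u_2,u_3$ are linearly independent and $t\neq\pm s$, then $Y_1,Y_2,Y_3$ generate the Lie algebra $\so(V)$.
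\end{prop}
\begin{proof}
Let $\mathfrak g$ be the Lie algebra they generate. In \eqref{blocks} the second components commute, while the first components generate all the $R_u$ with $u\in\ImH$. So $\mathfrak g$ contains every $(R_u,0)$, and therefore also $(0,L_{u_1})$ and $(0,R_{u_2})$.

The hypotheses say that both scalar factors in \eqref{wplus} are non-zero. Bracketing $Y_3$ once and twice with operators $(R_u,0)$ gives $v\wedge(w_+u)$ and $v\wedge(w_+uu')$. These span $v\wedge V_+$.

Now bracket with $(0,L_{u_1})$ and $(0,R_{u_2})$. The vector $v$ corresponds to $1\in\HH$, and $1,u_1,u_2,u_1u_2$ span $\HH$. So $\mathfrak g$ contains $V_-\wedge V_+$. Brackets of elements of this space span $\so(V_+)\oplus\so(V_-)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(a)]
The eigenvalues of $Y_j$ are integer multiples of $\sqrt{-1}\,|u_j|/2$, not all zero. Since $|u_j|\notin\pi\Q$, the powers of $\rho(x_j)$ are dense in the circle $\exp(\R Y_j)$. By Proposition \ref{generate}, $\rho(F_3)$ is dense in $SO(8)$.

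The closure of $\rho(N_j)$ is a normal subgroup of $SO(8)$ of positive dimension, so it is the whole group. Finally $\Br$ contains $[[N_1,N_2],N_3]$, and the commutator of two dense subgroups of $SO(8)$ is dense.
\end{proof}

The next statement makes Theorem \ref{main}(b) precise.

\begin{prop}
Consider parameters with $|u_j|<\pi$ and $\det(u_1,u_2,u_3)>0$. Two of the resulting representations of $\PS_3$ are equivalent if and only if they have the same six inner products $\langle u_i,u_j\rangle$, $1\leq i\leq j\leq3$, and the same value of $\tr(st)$.
\end{prop}
\begin{proof}
If these numbers agree, the parameters differ by an automorphism of $\HH$ and an isometry of $\R^2$. These give an equivalence.

Conversely, $D_{kj}$ is the principal logarithm of $\rho(\chi_{kj})$, so traces of products of the $D_{kj}$ are invariants of the representation. We have $\tr(P_uP_v)=\tr(K_uK_v)=-2\langle u,v\rangle$ and $\tr(P_uK_v)=0$. Hence
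\[
\tr(Y_j^2)=-2|u_j|^2,\qquad \tr(Y_iY_j)=\langle u_i,u_j\rangle\quad(i\neq j).
\]
Next consider $\tr\big(E_a(u_1)E_b(u_2)E_c(u_3)\big)$. It vanishes if an odd number of the factors involve $P$, because $P$ interchanges $\R$ and $\ImH$. In the remaining cases with a repeated index it vanishes because $\tr\,t=0$. If $a,b,c$ are distinct it equals $-\det(u_1,u_2,u_3)\,\tr(st)$, since $\tr(P_uP_vK_w)=-\det(u,v,w)$. By \eqref{roots},
\[
\tr(D_{21}D_{32}D_{13})=-\tfrac14\det(u_1,u_2,u_3)\,\tr(st).
\]
The determinant is fixed by the inner products and its sign, so $\tr(st)$ is recovered as well.
\end{proof}

\section{Extensions to $\LB_3$ and $\LB_4$}\label{s:triality}

The operators $E_1,E_2,E_3$ enter Lemma \ref{commute} symmetrically, although their definitions look different. The symmetry is realised by triality. Throughout this section $t\neq\pm s$. The $E_a(u)$ then generate $\so(V)$, so an automorphism is determined by its values on them.

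Let $S_4$ act on $\R^3$ by $\pi p_j=p_{\pi j}$. Its elements act as the signed permutation matrices with an even number of minus signs.

\begin{lemma}\label{triality}
For each $\pi\in S_4$ there is an automorphism $A_\pi$ of $\so(V)$ with $A_\pi E(m,u)=E(\pi m,u)$ for all $m$ and $u$.
\end{lemma}
\begin{proof}
Consider the orthogonal maps which are the identity on $\ImH\ot\R^2$, and are $s$ or $-1$ on $\R\ot\R^2$. Conjugation by the first interchanges $E_1$ and $E_2$. Conjugation by the second changes the signs of both. Each fixes $E_3$. It remains to interchange $E_1$ and $E_3$ while fixing $E_2$.

Let $f_\pm$ be an orthonormal basis with $tf_\pm=\pm f_\pm$, and let $t'$ be the reflection interchanging $f_+$ and $f_-$. Write $s=\cos\theta\,t+\sin\theta\,t'$. Write $\HH\ot\C=S\ot S$, where $S=\C^2$ carries a symplectic form $\omega$, and $L_u$ and $-R_u$ act on the first and second factors. The splitting $V=(\HH\ot f_+)\oplus(\HH\ot f_-)$ gives the standard model
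\[
\so(V)\ot\C=\mathfrak{sl}(S)^{\oplus4}\oplus S^{\ot4}
\]
(see \cite{LM}). Here $\mathfrak{sl}(S)=\mathrm{Sym}^2S$, and the bracket of $a_1\ot\dots\ot a_4$ with $b_1\ot\dots\ot b_4$ is a fixed multiple of
\[
\sum_i\Big(\prod_{j\neq i}\omega(a_j,b_j)\Big)\,(a_ib_i)^{(i)},
\]
where the superscript indicates the summand. So permutations of the four copies of $S$ are automorphisms. Let $\beta$ transpose the second and third copies. We have
\begin{align*}
E_1(u)&=\tfrac12\big(u^{(1)}-u^{(2)}+u^{(3)}-u^{(4)}\big),\\
E_3(u)&=\tfrac12\big(u^{(1)}+u^{(2)}-u^{(3)}-u^{(4)}\big),\\
P_u\ot t&=\tfrac12\big(u^{(1)}-u^{(2)}-u^{(3)}+u^{(4)}\big).
\end{align*}
Thus $\beta$ interchanges $E_1$ and $E_3$ and fixes $P_u\ot t$.

To find its effect on $P_u\ot t'$, let $\mathcal I\subset S^{\ot4}$ be the $2$-dimensional space of invariants of the diagonal $\mathfrak{sl}(S)$. Send $\xi\in\mathcal I$ to the linear map $u\mapsto[P_u\ot t,\xi]$. This assignment commutes with $\beta$. It kills the product of the invariant tensor in positions $1,4$ with the invariant tensor in positions $2,3$. It sends $1\ot tt'\in\mathcal I$ to $u\mapsto2P_u\ot t'$. Its image is therefore a line preserved by the involution $\beta$. Hence $\beta(P_u\ot t')=\pm P_u\ot t'$, with a sign independent of $u$.

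If the sign is negative, compose $\beta$ with the automorphism which is $1$ on $\mathfrak{sl}(S)^{\oplus4}$ and $-1$ on $S^{\ot4}$. The result fixes $E_2$ and interchanges $E_1$ and $E_3$. It preserves the real form $\so(V)$, because it permutes a set of generators.
\end{proof}

A rotation $r\in SO(3)$ extends to an automorphism of $\HH$. This gives an inner automorphism $C_r$ of $\so(V)$ with $C_rE(m,u)=E(m,ru)$. Comparing values on generators shows that
\[
\pi\longmapsto B_\pi=A_\pi\,C_{\det(\pi)\pi}
\]
is a homomorphism $S_4\to\Aut(\so(V))$. The following theorem is part (c) of Theorem \ref{main}.

\begin{theorem}\label{extend}
For $n=4$ take $u_j=\phi p_j$ with $\phi\neq0$. For $n=3$ take $u_j=\phi p_j+\psi p_0$ with $\phi\neq0,3\psi$. Then
\[
\chi_{kj}\mapsto\mathrm{Ad}\,\rho(\chi_{kj}),\qquad \pi\mapsto B_\pi
\]
defines a homomorphism $\LB_n\to\Aut(\so_8)$. If $|u_1|\notin\pi\Q$, its image is dense.
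\end{theorem}
\begin{proof}
For $\pi\in S_n$ we have $u_{\pi j}=\pi u_j$ and $m_{\pi k,\pi j}=\det(\pi)\,\pi m_{kj}$. Since $E$ is bilinear,
\[
D_{\pi k,\pi j}=E\big(\pi m_{kj},\,\det(\pi)\,\pi u_j\big)=B_\pi D_{kj}.
\]
This is the relation needed for the semidirect product.

The vectors $u_1,u_2,u_3$ are linearly independent and have equal lengths. So the closure of the image contains all inner automorphisms, by Theorem \ref{main}(a). The automorphism $A_{(12)}$ is conjugation by an orthogonal map of determinant $-1$, so $B_{(12)}$ is not inner. A $3$-cycle carries $Y_3$, of rank $2$, to an operator of rank $8$, so it is not inner either. The image therefore maps onto the outer automorphism group, which has order $6$.
\end{proof}

\begin{remark}
We obtain irreducible $28$-dimensional unitary representations of $\LB_3$ and $\LB_4$. Composing with the homomorphism $\NB_n\to\LB_n$ of \cite[\S2]{BKMR} gives representations of the necklace braid groups. For $n=3$, the rotation $\tau$ of the necklace acts by a triality automorphism of order three.
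\end{remark}

\section{The kernel}\label{s:kernel}

Let $\mathcal K$ be the set of $\gamma\in\PS_3$ such that $\rho(\gamma)=1$ for all values of the parameters. The entries of $\rho(\gamma)$ are analytic functions on a connected parameter space, and $\PS_3$ is countable. So $\mathcal K$ is the kernel of $\rho|_{\PS_3}$ for all parameters outside a set of measure zero. Write $F_{12}=\langle x_1,x_2\rangle$.

\begin{theorem}\label{kernel}
The group $\mathcal K$ is a subgroup of infinite index in $\Br$. It intersects the free product $[F_{12},F_{12}]*\langle x_3\rangle$ trivially.
\end{theorem}
\begin{proof}
We use the classical fact that almost every finite tuple in $SU(2)$ freely generates a free group.

First take $t=s$. Then $\rho(\gamma)$ acts on $\HH\ot e_+$ by $h\mapsto q_0(\gamma)\,h\,q_3(\gamma)^{-1}$, and on $\HH\ot e_-$ by $h\mapsto q_1(\gamma)\,h\,q_2(\gamma)^{-1}$, where
\[
q_l(\chi_{kj})=\exp\big(\tfrac12\langle m_{kj},p_l\rangle\,u_j\big).
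\]
The number $\langle m_{kj},p_l\rangle$ is $0$ if $l\in\{k,j\}$ and is $\pm1$ otherwise. Each $q_l$ is a homomorphism by Lemma \ref{relations}. Choose the $u_j$ so that the three elements $\exp(u_j/2)$ are free generators. If $\gamma\in\mathcal K$, then each $q_l(\gamma)$ is $\pm1$, and hence is $1$.

The map $q_0$ kills $F_3$. The quotient $\PS_3/F_3$ is generated by $\chi_{21},\chi_{32},\chi_{13}$, which $q_0$ sends to free generators. So the kernel of $q_0$ on $\PS_3$ is $F_3$. For $l=1,2,3$, the kernel of $q_l$ on $F_3$ is $N_l$. Thus $\mathcal K\subset\Br$, and the index is infinite by Theorem \ref{main}(a).

For the last assertion we use a leading term argument of the kind familiar from \cite{Sha}. Take $u_3=\phi n$ with $\phi\notin\pi\Q$. Define $\vartheta$ by $e_-=\cos\vartheta\,te_-+\sin\vartheta\,te_+$, and let $t$ vary. In the coordinates of \eqref{blocks}, the matrices of $x_1$ and $x_2$ are constant. The element $x_3$ is the rotation through $\phi$ in the plane spanned by $(0,1)$ and $(\sin\vartheta\,n,\cos\vartheta\,n)$. As a Laurent polynomial in $\Lambda=e^{\sqrt{-1}\,\vartheta}$,
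\[
\rho(x_3^m)=\tfrac14(\cos m\phi-1)\,\nu\nu^{T}\Lambda^2+\text{lower terms},\qquad \nu=(-\sqrt{-1}\,n,\;n).
\]
An element $g\neq1$ of $[F_{12},F_{12}]$ acts trivially on $V_-$. For generic $u_1,u_2$ it acts on $V_+$ as right multiplication by a unit quaternion $q\neq1$. So $\nu^T\rho(g)\nu=1-\mathrm{Re}\,q\neq0$.

Now let $\gamma=x_3^{m_1}g_1\cdots x_3^{m_r}g_r$, with $r\geq1$, all $m_i\neq0$, and all $g_i\neq1$ in $[F_{12},F_{12}]$. The coefficient of $\Lambda^{2r}$ in $\tr\rho(\gamma)$ is
\[
\prod_i\tfrac14(\cos m_i\phi-1)\,\nu^T\rho(g_i)\nu\neq0 .
\]
So $\gamma\notin\mathcal K$. Every other non-trivial element of the free product is conjugate to such a $\gamma$, or into one of the two factors, and these meet $\Br$ trivially.
\end{proof}

\section{Finite quotients and gauge theory}\label{s:finite}

Reducing a dense representation modulo primes produces finite simple quotients that are preserved by a group of automorphisms. This idea was used for surface groups by Funar and Lochak \cite{FL}, and for $F_2$ by Chen, Lubotzky and Tiep \cite{CLT}.

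We need the strong approximation theorem \cite{MVW}. Let $G$ be a simply connected, absolutely almost simple group over $\Q$. Then a finitely generated Zariski dense subgroup of $G(\Q)$ reduces onto $G(\mathbb F_p)$ for all but finitely many primes $p$.

\begin{cor}\label{finite}
For all but finitely many primes $p$ there is a surjection $F_3\to P\Omega_8^+(p)$ whose kernel is invariant under $\LB_3$. The pure subgroup acts on the quotient by inner automorphisms.
\end{cor}
\begin{proof}
Choose $\phi$ with $\cos\phi=3/5$ and $\sin\phi=4/5$, so that $\phi\notin\pi\Q$. Take $u_j=2\phi(p_j+p_0)$, which is $4\phi$ times the $j$th coordinate vector. Take $s=\mathrm{diag}(1,-1)$, and let $t$ interchange the two coordinates.

Each $D_{kj}$ with $j\neq0$ is either $2\phi$ times an integer matrix with square $-1$, or $4\phi$ times an integer matrix $N$ with $N^3=-N$. So $\exp(D_{kj}/2)\in SO_8(\Z[1/5])$. The generators of $\rho(\PS_3)$ are therefore squares. They have trivial spinor norm, and lift to $\mathrm{Spin}_8(\Q)$.

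By Theorem \ref{main}(a) and strong approximation, $F_3$ and $\PS_3$ both map onto $\Omega_8^+(p)$ for almost all $p$. This gives the surjection and the last assertion.

The automorphisms $B_\pi$ preserve the $\Q$-span of the $E_a(u)$ with $u$ rational, so they are defined over $\Q$. For almost all $p$, Theorem \ref{extend} therefore reduces to an action of $\LB_3$ on $\so_8(\mathbb F_p)$. Our kernel is the intersection of $F_3$ with the kernel of this action, so it is normal in $\LB_3$.
\end{proof}

In untwisted Dijkgraaf--Witten theory with gauge group $G$, the pure motions of three loops permute the conjugacy classes of homomorphisms $F_3\to G$; see \cite{QW}. For $G=P\Omega_8^+(p)$, Corollary \ref{finite} gives a flux configuration whose monodromy is the whole gauge group, and which is nevertheless fixed by every pure motion.

We close with the two questions that the construction leaves open.

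\begin{question}
Is $\mathcal K$ trivial? If so, $\LB_3$ has a faithful finite-dimensional unitary representation, by induction from $\PS_3$.
\end{question}

\begin{question}
For $n\geq4$, is there a homomorphism from $\PS_n$ to a simple algebraic group in which the inner subgroup $F_n$ is Zariski dense and all its generators have infinite order? Our representations of $\PS_4$ kill the inner subgroup $F_4$, so they do not answer this.
\end{question}

\end{document}
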